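\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{claim}{Claim}[section]

\begin{document}
\title{\bf A short proof of the spectral threshold\\ for triangle counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nosal showed that a graph with $m$ edges and spectral radius $\rho_1>\sqrt m$ has a triangle. Zhang and Zhai recently proved an exact counting version: if $s/m\to c\in(0,\frac12]$ and $m$ is large, then $\rho_1^2\geq m-1+\frac{2s}{\rho_1-1}$ forces at least $s$ triangles, and only a complete bipartite graph with one extra edge can have exactly $s$. Their proof is a structural analysis based on twelve forbidden induced subgraphs.

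We give a short linear-algebraic proof, which includes the equality case and works for every $c\in(0,1)$. By estimating the product of the nonzero eigenvalues in two ways, we show that a graph satisfying the spectral condition with at most $s$ triangles has adjacency rank at most four. For such a graph the required inequality factors into three terms of known sign.
\end{abstract}

\section{Introduction}\label{sec-1}

By Mantel's theorem \cite{Mantel}, an $n$-vertex graph with more than $n^2/4$ edges has a triangle, and Rademacher showed that it has at least $\lfloor n/2\rfloor$ of them (see \cite{Erdos}). Both facts have analogues for the largest adjacency eigenvalue $\rho_1=\rho_1(G)$. Throughout, $G$ is a simple graph with $m$ edges and $t(G)$ triangles. Isolated vertices affect none of these quantities, so we assume, as usual, that there are none.

Nosal \cite{Nosal} proved that $\rho_1>\sqrt m$ implies $t(G)\geq1$. Bollob\'as and Nikiforov \cite{BN} strengthened this to $t(G)\geq\frac13\rho_1(\rho_1^2-m)$. Ning and Zhai \cite{NZ} obtained the sharp bound $t(G)\geq\lfloor\frac{\sqrt m-1}{2}\rfloor$ for all graphs with $\rho_1\geq\sqrt m$ other than the complete bipartite ones.

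Zhang and Zhai \cite{ZZ} found an exact threshold for a number of triangles linear in $m$. Suppose that $s\geq1$ and $p=\frac{m-1}{s}\geq2$ are integers, and write $S_{m,s}^+$ for $K_{s,p}$ with one edge added inside the part of size $p$. This graph has $m$ edges and $s$ triangles. Its eigenvalue equations give $\rho_1=\frac{2s}{\rho_1-1}+\frac{(p-2)s}{\rho_1}$, so it satisfies \eqref{eq-hyp} below with equality. For $c\leq\frac12$, the following statement is \cite[Theorem 1.1]{ZZ}.

\begin{thm}\label{thm-1}
Fix $c\in(0,1)$ and a real-valued function $s=s(m)$ with $s/m\to c$. For all sufficiently large $m$, every graph $G$ with $m$ edges and
\begin{equation}\label{eq-hyp}
\rho_1^2\geq m-1+\frac{2s}{\rho_1-1}
\end{equation}
has $t(G)\geq s$. Moreover, $t(G)=s$ if and only if $G\cong S_{m,s}^+$.
\end{thm}

For $s=\frac{m-1}{2}$, condition \eqref{eq-hyp} reads $(\rho_1+1)(m-1)\leq\rho_1^2(\rho_1-1)+(m-1)$, that is, $\rho_1^2-\rho_1\geq m-1$. This gives the next statement, which was conjectured by Li, Feng and Peng (see \cite[Conjecture 1.1]{ZZ}) and first proved in \cite{ZZ}. Here $\nabla$ denotes the join.

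\begin{cor}\label{cor-1}
For large $m$, an $m$-edge graph with $\rho_1\geq\frac{1+\sqrt{4m-3}}{2}$ has at least $\frac{m-1}{2}$ triangles, and it has exactly this many if and only if it is $K_2\nabla\frac{m-1}{2}K_1$.
\end{cor}

Chen, Li and Tang \cite{CLT} later proved that $\rho_1\geq1+\sqrt{m-2}$ forces $m-2$ triangles, with extremal graph $K_3\nabla\frac{m-3}{3}K_1$. This graph satisfies \eqref{eq-hyp} for $s=m-2$, so the equality statement of Theorem \ref{thm-1} does not extend to $c=1$. For $K_4$-free graphs their short argument uses Nikiforov's inequality $2t(G)\geq\rho_1(\rho_1^2-m)$ from \cite{Nik}. They also showed that $t(G)\geq m(\rho_1-\sqrt m)$ for every graph, which gives the bound of Theorem \ref{thm-1} asymptotically. Both inequalities are strict for $S_{m,s}^+$ when $s<\frac{m-1}{2}$, so neither gives the exact threshold.

The proof in \cite{ZZ} begins by bounding the sum of the squares of the \emph{intermediate} eigenvalues, that is, all eigenvalues but the largest and the least. (Cai and Zhang \cite{CZ} use the same quantity for a related problem.) It then determines the graph by a case analysis involving the Perron vector, edge switching and the numerical spectra of twelve forbidden induced subgraphs. We keep the opening idea of Zhang and Zhai, in the form of Claim \ref{clm-1}. We replace their case analysis by one counting inequality, Lemma \ref{lem-3}, which bounds the rank of the adjacency matrix. Only textbook linear algebra is assumed.

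\section{Preliminary}\label{sec-2}

Let $G$ have $n\geq4$ vertices, adjacency matrix $A$ and eigenvalues $\rho_1\geq\cdots\geq\rho_n$, and put $t=t(G)$. We use the standard facts
\[
\sum_i\rho_i=0,\qquad \sum_i\rho_i^2=2m,\qquad \sum_i\rho_i^3=6t,\qquad -\rho_1\leq\rho_n<0,
\]
together with Cauchy's interlacing theorem (see \cite{CDS}).

\begin{lem}\label{lem-1}
If an induced subgraph of $G$ has eigenvalues $\mu_1\geq\cdots\geq\mu_h$, then $\rho_i\geq\mu_i\geq\rho_{n-h+i}$ for each $i$. In particular, a triangle forces $\rho_{n-1}\leq-1$, and an induced $2K_2$ forces $\rho_2\geq1$.
\end{lem}

Theorem \ref{thm-1} concerns the sign of
\[
D=2t-(\rho_1-1)(\rho_1^2-m+1).
\]
Let $e_j$ be the $j$th elementary symmetric polynomial in $\rho_2,\ldots,\rho_{n-1}$.

\begin{lem}\label{lem-2}
$D=(1+\rho_n)(1+e_1+e_2)+e_3$.
\end{lem}

\begin{proof}
By Newton's identities, $\prod_{i=1}^n(1+\rho_ix)=1-mx^2+2tx^3+\cdots$. Dividing by $1+\rho_1x$, we get
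\begin{multline*}
(1+\rho_nx)(1+e_1x+e_2x^2+e_3x^3+\cdots)\\
=1-\rho_1x+(\rho_1^2-m)x^2+(2t-\rho_1^3+m\rho_1)x^3+\cdots.
\end{multline*}
Now add the coefficients of $1,x,x^2,x^3$ on each side.
\end{proof}

The product of the nonzero eigenvalues of a graph is a nonzero integer. Combining this with the AM--GM inequality is a familiar device in the study of graph energy (see \cite{AGZ}). We need a lower bound on the product that grows with $m$. We obtain it by counting the terms in the classical expansion of this product into principal minors (see \cite{Knill} for such expansions).

\begin{lem}\label{lem-3}
Let $r$ be the rank of $A$, and let $\Pi$ be the absolute value of the product of its nonzero eigenvalues. Then $\Pi\geq1$ and
\[
m\leq\binom r2+(r-1)\Pi.
\]
If $r$ is odd, the same holds with $\Pi/2$ in place of $\Pi$.
\end{lem}

\begin{proof}
Write $A=Q\Lambda Q^T$, where $\Lambda$ is the $r\times r$ diagonal matrix of nonzero eigenvalues and $Q^TQ=I_r$. For a set $B$ of $r$ vertices, let $Q_B$ consist of the rows of $Q$ indexed by $B$. The principal submatrix of $A$ on $B$ is $A_B=Q_B\Lambda Q_B^T$, so the Cauchy--Binet formula gives
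\[
\sum_{|B|=r}|\det A_B|=\Pi\sum_{|B|=r}(\det Q_B)^2=\Pi\det(Q^TQ)=\Pi.
\]
Call $B$ a \emph{basis} if $Q_B$ is nonsingular, and let $N\geq1$ be the number of bases. Each basis contributes a positive integer to the sum on the left, so $N\leq\Pi$. If $r$ is odd, these integers are even, because $A_B$ agrees modulo $2$ with a skew-symmetric integer matrix of odd order. In that case $N\leq\Pi/2$.

Fix a basis $B_0$. For an edge $uv$, rows $u$ and $v$ of $A$ are linearly independent, and hence so are rows $u$ and $v$ of $Q$. Extend $\{u,v\}$ to a basis by adding vertices of $B_0$, and assign the edge to this basis. At most $\binom r2$ edges are assigned to $B_0$. Any other basis $B$ contains a vertex $w\notin B_0$, and every edge assigned to $B$ joins $w$ to one of the other $r-1$ vertices of $B$. Thus $m\leq\binom r2+(r-1)N$.
\end{proof}

\section{Proof of Theorem \ref{thm-1}}\label{sec-3}

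Let $G$ satisfy \eqref{eq-hyp}, so that in particular $\rho_1>1$, and suppose that $t\leq s$. Since $S_{m,s}^+$ has $s$ triangles, the theorem will follow once we show that $t=s$ and $G\cong S_{m,s}^+$. Condition \eqref{eq-hyp} says that $2s\leq(\rho_1-1)(\rho_1^2-m+1)$, and therefore
\begin{equation}\label{eq-D}
D\leq2t-2s\leq0.
\end{equation}
It also gives $\rho_1^2>m$ for large $m$, since otherwise $2s\leq\rho_1-1<\sqrt m$. Put
\[
d=\rho_1+\rho_n\geq0,\qquad \sigma=\sum_{i=2}^{n-1}\rho_i^2,\qquad \tau=\sum_{i=2}^{n-1}\rho_i^3.
\]
All asymptotic estimates below are for $m\to\infty$ and are uniform in $G$.

\begin{claim}\label{clm-1}
$t=(c+o(1))m$ and $\sigma\leq1+(1-2c)^2+o(1)$.
\end{claim}

\begin{proof}
Since $\rho_i^3\geq\rho_n\rho_i^2$ for all $i$, and $\rho_1^2>m$, we have
\[
6m\geq6t\geq\rho_1^3+\rho_n(2m-\rho_1^2)\geq d\rho_1^2\geq dm.
\]
Hence $d\leq6$ and $\sigma=2m-\rho_1^2-\rho_n^2\leq\rho_1^2-\rho_n^2\leq12\rho_1$. By Newton's identities,
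\[
e_1=-d,\qquad 2e_2=d^2-\sigma,\qquad 6e_3=-d^3+3d\sigma+2\tau,
\]
so Lemma \ref{lem-2} becomes
\begin{equation}\label{eq-main}
2D=(\rho_1-d-1)\big(\sigma-1-(1-d)^2\big)+2e_3.
\end{equation}
As $|\tau|\leq\sigma^{3/2}\leq\sigma\sqrt{12\rho_1}$, we have $e_3=o(\rho_1)(1+\sigma)$. Thus $D\leq0$ implies
\begin{equation}\label{eq-sigma}
\sigma\leq1+(1-d)^2+o(1)(1+\sigma).
\end{equation}
In particular $\sigma$ is bounded, and then so are $\tau$ and $e_3$.

It remains to find $t$ and $d$. From $2m=\rho_1^2+(\rho_1-d)^2+\sigma$ we get $\rho_1^2=(1+o(1))m$. Then $D=O(\sqrt m)$ by \eqref{eq-main}, and so $t=(c+o(1))m$ by \eqref{eq-D}. On the other hand,
\[
6t=\rho_1^3-(\rho_1-d)^3+\tau=(3d+o(1))m.
\]
Hence $d=2c+o(1)$, and \eqref{eq-sigma} gives the claim.
\end{proof}

Fix $\theta$ with $|1-2c|<\theta<1$. By Claim \ref{clm-1} and Lemma \ref{lem-1}, for large $m$ we have
\begin{equation}\label{eq-gap}
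t\geq2,\qquad \rho_{n-1}\leq-1,\qquad \sigma\leq1+\theta^2.
\end{equation}

\begin{claim}\label{clm-2}
The rank $r$ of $A$ is at most $4$.
\end{claim}

\begin{proof}
Suppose that $k=r-3\geq2$. Put $a=\rho_{n-1}^2$ and $b=\sigma-a$, so that $b$ is the sum of the squares of the other $k$ nonzero intermediate eigenvalues. By \eqref{eq-gap} we have $b<1\leq a$, and hence $ab^k\leq ab\leq a+b-1\leq\theta^2$. Also $|\rho_1\rho_n|\leq\frac12(\rho_1^2+\rho_n^2)\leq m$. The AM--GM inequality now gives
\begin{equation}\label{eq-Pi}
\Pi\leq m\sqrt{a(b/k)^k}\leq\theta m\,k^{-k/2}.
\end{equation}
If $k=2$, then $r=5$ is odd and $(r-1)\Pi/2\leq\theta m$. If $k\geq3$, then $r-1=k+2\leq k^{3/2}\leq k^{k/2}$, so $(r-1)\Pi\leq\theta m$. In both cases Lemma \ref{lem-3} yields
\[
(1-\theta)m\leq\binom r2.
\]
But $\Pi\geq1$ and \eqref{eq-Pi} give $2^{k/2}\leq m$, so $r=O(\log m)$. This is impossible for large $m$.
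\end{proof}

\begin{claim}\label{clm-3}
$t=s$. Moreover, $\rho_n<\rho_{n-1}=-1$, and $|\rho_i|<1$ for $2\leq i\leq n-2$.
\end{claim}

\begin{proof}
By Claim \ref{clm-2}, the list $\rho_2,\ldots,\rho_{n-2}$ consists of one number $\beta$, possibly zero, and otherwise of zeros. So $e_3=0$, and Lemma \ref{lem-2} reads
\[
D=(1+\rho_n)(1+\rho_{n-1})(1+\beta).
\]
The first factor is $1+d-\rho_1<0$. By \eqref{eq-gap}, the second is nonpositive, and the third is positive because $\beta^2\leq\sigma-1<1$. Hence $D\geq0$. Now \eqref{eq-D} forces $t=s$ and $D=0$, and so $\rho_{n-1}=-1$.
\end{proof}

\begin{claim}\label{clm-4}
$G\cong S_{m,s}^+$.
\end{claim}

\begin{proof}
We first locate the extra edge, adapting the usual argument for graphs with one positive eigenvalue (see, for example, \cite[Section 2]{CLT}). Let $y$ and $z$ be eigenvectors for $\rho_n$ and $-1$, respectively. By Claim \ref{clm-3}, the quadratic form of $A+I$ is nonnegative on $y^\perp$, and it vanishes there only at multiples of $z$. Every triangle $T$ supports a nonzero vector $x$ satisfying the two linear conditions $x\perp y$ and $\sum_{v\in T}x_v=0$. Then
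\[
x^T(A+I)x=\Big(\sum_{v\in T}x_v\Big)^2=0,
\]
so $x$ is a multiple of $z$. Thus the entries of $z$ sum to zero, and its support lies in every triangle. Since $t\geq2$, this support is an edge $uv$, and $z_u=-z_v$.

For $w\neq u,v$, the equation $(Az)_w=-z_w=0$ shows that $w$ is adjacent to both or neither of $u,v$. Let $U$ be the set of vertices of the first kind and $W$ the set of those of the second. As every triangle contains $uv$, the set $U$ is independent and $|U|=t=s$. The set $W$ is also independent, since an edge in $W$ would form an induced $2K_2$ with $uv$, whereas $\rho_2<1$.

Each $w\in W$ therefore has a neighbor $u_1\in U$. Suppose that it also has a non-neighbor $u_2\in U$. Expanding the principal minor of $A$ on $\{w,u_1,u_2,u,v\}$ along the row and the column of $w$ gives $-\det A(K_3)=-2\neq0$, contrary to Claim \ref{clm-2}. Hence $G$ is the complete bipartite graph with parts $U$ and $W\cup\{u,v\}$, together with the edge $uv$. This proves the claim and Theorem \ref{thm-1}.
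\end{proof}

\end{document}
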